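\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}

\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\tG{\widetilde G}
\def\oG{\overline G}
\def\rH{\mathrm{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title{Fields of Definition of Smooth Del Pezzo Surfaces over Arbitrary Fields}
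\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all fields of definition of a smooth del Pezzo surface, in every characteristic and over possibly imperfect base fields. A surface of degree at least $3$, or of any degree in characteristic $2$, has a model over its field of moduli. In the remaining cases the only obstruction is a conic. It can be nontrivial for exactly one type of automorphism group in degree $2$ and three types in degree $1$, and for each type every conic without rational points occurs. We also determine the fields over which every rational point of the coarse moduli space comes from a surface.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p\geq0$, with algebraic closure $K$, and let $X$ be a projective variety over $K$. When $k$ is perfect, the \emph{field of moduli} $k_X$ is the subfield of $K$ fixed by all $\sigma\in\Gal(K/k)$ such that $X^\sigma\simeq X$. For general $k$, one takes the base field of the residue gerbe of $X$, as in Bresciani--Vistoli~\cite{BV}. Section~\ref{sec:semilinear} describes this field concretely for del Pezzo surfaces.

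We say that $X$ is \emph{defined over} an extension $L/k_X$ if there is a variety over $L$ which becomes isomorphic to $X$ over an algebraic closure of $L$ containing $K$.

\begin{prob}\label{prob}
Over which extensions of $k_X$ is $X$ defined? In particular, is it defined over $k_X$?
\end{prob}

Yang~\cite{Yang} studied the second question for smooth del Pezzo surfaces in characteristic $0$. The answer obtained there is positive in degrees at least $3$, and there are counterexamples for $\bC/\bR$ in degrees $1$ and $2$. In degree $2$ and characteristic $0$, the question reduces to plane quartics, where only the automorphism group $C_2$ can be obstructed; see Artebani--Quispe~\cite{AQ} and Bresciani~\cite[Corollary~5.7]{BrPlane}. The families of Lercier, Ritzenthaler, Rovetta and Sijsling~\cite{LRRS} give the same restriction outside small characteristics. In degree $1$, \cite{Yang} does not determine which surfaces are obstructed.

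In this paper, we solve Problem~\ref{prob} for all smooth del Pezzo surfaces over all fields. Let $S$ be such a surface over $K$, of degree $d$. We say that $S$ is of \emph{conic type} if $p\neq2$ and $S$ belongs to one of the following rows.
\begin{center}
\small
\begin{tabular}{ccll}
\toprule
type&$d$&$\Aut(S)$&the line $B_S$\\
\midrule
(a)&2&$C_2\times C_2$&axis of the involution of the branch quartic\\
(b)&1&$C_2$&$|-K_S|$\\
(c)&1&$C_4$&$|-K_S|$\\
(d)&1&$C_6$, acting trivially on $|-K_S|$&$|-K_S|$\\
\bottomrule
\end{tabular}
\end{center}
The curve $B_S/\Aut(S)$ has a canonical model over $k_S$, which is a smooth conic $Q_S$.

\begin{mainthm}\label{thm:A}
Let $k$ be any field, and let $S$ be a smooth del Pezzo surface over $K$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $S$ is not of conic type, then it is defined over $k_S$. In particular, this holds whenever $d\geq3$ or $p=2$.
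\item If $S$ is of conic type, then it is defined over an extension $L/k_S$ if and only if $Q_S(L)\neq\emptyset$.
\item Suppose that $p\neq2$. For every smooth conic $Q$ over $k$ without rational points and each of the types {\rm(a)--(d)}, there is a surface $S$ of that type with $k_S=k$ and $Q_S\simeq Q$.
\end{enumerate}
\end{mainthm}

Hence every smooth del Pezzo surface has a model over an extension of degree at most $2$ of its field of moduli. Over a global field containing $k_S$, it has a model as soon as it has one over every completion.

Let $\cM_d$ be the moduli stack of smooth del Pezzo surfaces of degree $d\leq4$, and let $M_d$ be its coarse space. It follows from~\cite{Yang} that $\cM_d(k)\to M_d(k)$ is surjective when $p=0$ and $d\geq3$. Over an imperfect field this is a stronger property than descent to the field of moduli, since $k_S$ may be inseparable over the residue field of the moduli point. Sekiguchi~\cite{Sek} studied this phenomenon for curves and abelian varieties. We determine exactly when surjectivity holds. Put
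\[
\Sigma=\{(4,2),\ (3,2),\ (3,3),\ (2,2),\ (2,3),\ (1,2),\ (1,3),\ (1,5)\}.
\]

\begin{mainthm}\label{thm:B}
Let $k$ be any field and $1\leq d\leq4$. The map $\cM_d(k)\to M_d(k)$ is surjective if and only if both of the following conditions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item $d\geq3$, or every smooth conic over $k$ has a rational point;
\item $k$ is perfect, or $(d,p)\notin\Sigma$.
\end{enumerate}
\end{mainthm}

We treat the degrees in decreasing order, by a common method. Among the groups of semilinear automorphisms of $S$ which surject onto the Galois group, a minimal one has nilpotent geometric part of order prime to $p$. This removes wild automorphisms from the problem, and reduces descent to finding an invariant flag in $\rH^0(S,-K_S)$. For cubic surfaces we use, as does~\cite{Yang}, the classification of Dolgachev and Duncan~\cite{DD}. The other degrees require no classification of automorphism groups.

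Several ingredients come from earlier work. The Frattini reduction to a nilpotent group goes back to Springer~\cite{Spr}. The canonical model of a quotient curve is due to D\`ebes and Emsalem~\cite{DE}, and Lemma~\ref{lem:conic} is essentially an argument of Huggins~\cite{Hug}; see also \cite{Mar,BrLine}. Our uses of Hilbert's Theorem~90 are versions of the neutrality criteria of Bresciani and Yang~\cite{BY}. Their classification of neutral subgroups of $\GL_2$ already constrains the tame groups that can be obstructed in degree $1$. The twist proving Theorem~\ref{thm:A}(3) generalizes the real constructions of \cite{AQ,Yang}.

When $p=0$, the condition ``prime to $p$'' is empty and a $p$-group is trivial. We use the standard geometry of del Pezzo surfaces and their anticanonical models, which is valid in all characteristics; see \cite{Dem} and \cite[\S III.3]{Kol}.

\section{Del Pezzo surfaces of degree at least five}

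\begin{prop}\label{prop:five}
If $d\geq5$, then $k_S=k$ and $S$ is defined over $k$.
\end{prop}

\begin{proof}
The surface is $\bP^1\times\bP^1$ or the blow-up of $\bP^2$ in at most four points in general position. These points can be moved into the standard projective frame, so $S$ comes from the prime field.
\end{proof}

\section{Markings and semilinear automorphisms}\label{sec:semilinear}
From now on $1\leq d\leq4$. We write $G=\Aut(S)$ and $V=\rH^0(S,-K_S)$.

\subsection{The field of moduli}
A \emph{marking} of $S$ is an ordered set of $9-d$ disjoint $(-1)$-curves. Contract these curves and move the first four image points to the standard frame. This identifies the fine moduli space of marked surfaces with an open subscheme $U\subset(\bP^2_k)^{5-d}$. The markings of a family form a torsor under the finite Weyl group $W$, so that
\[
\cM_d=[U/W],\qquad M_d=U/W.
\]

Choose a marking $u\in U(K)$ of $S$, and let $S_u$ be the corresponding surface over $k(u)$. The stabilizer of $u$ in $W$ is $G$. Let $D\subset W$ be the stabilizer of the underlying closed point. Then $D$ acts on $S_u$, and $D/G$ acts faithfully on $k(u)$. The residue gerbe is $[\Spec k(u)/D]$, and the field of moduli is
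\[
k_S=k(u)^D.
\]
An element $\sigma\in\Aut(K/k)$ fixes $k_S$ if and only if $\sigma u\in Wu$, that is, $S^\sigma\simeq S$. Thus we recover the classical definition for perfect $k$. If $S$ has a model over an intermediate field $k\subset L\subset K$, then $u$ is separable over $L$ and $\Aut(K/L)$ fixes $k_S$, so $k_S\subset L$.

Suppose that $S$ has type (a), or that $d=1$ and $B_S=|-K_S|$. The intrinsic line $B_S$ has a $D$-equivariant model $B_u$ over $k(u)$. We define
\[
Q_S=B_u/D.
\]
By Galois descent along $k(u)/k_S$, this is a model of the genus zero curve $B_S/G$ over $k_S$.

Base change to an extension $L/k_S$ replaces $k_S$ by $L$ and $Q_S$ by $(Q_S)_L$. In proving parts (1) and (2) of Theorem~\ref{thm:A}, we may therefore assume $k=k_S=L$. We then say that $S$ \emph{descends} if it is defined over $k$.

Let $k^s\subset K$ be the separable closure, and put $\Gamma=\Gal(k^s/k)=\Aut(K/k)$. The semilinear automorphisms of $S$ form the profinite group $\tG=D\times_{D/G}\Gamma$, with an exact sequence
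\begin{equation}\label{eq:ext}
1\to G\to\tG\to\Gamma\to1.
\end{equation}
This group already acts on $S_u\otimes k^s$, and every model of $S$ becomes isomorphic to $S_u$ over $k^s$. By Weil descent~\cite{Weil}, $S$ descends if and only if \eqref{eq:ext} has a continuous splitting.

Passing to the perfect closure of $k$ does not change \eqref{eq:ext}. For $p\neq2$, it does not change whether a conic has a rational point either, since its finite subextensions have odd degree. \emph{Until the end of Section~\ref{sec:one}, we assume that $k=k_S$ is perfect.}

\subsection{Supplements}
\begin{defi}
A \emph{supplement} is an open subgroup $E\subset\tG$ which surjects onto $\Gamma$. Its \emph{kernel} is $E\cap G$. A \emph{representation} of $E$ is a finite-dimensional $K$-vector space on which $E$ acts semilinearly with open stabilizers.
\end{defi}

Thus $S$ descends exactly when some supplement has trivial kernel. Since $G$ is finite, every supplement contains a minimal one. We use two facts repeatedly.
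\begin{itemize}
\item \emph{The Frattini argument.} Suppose that a supplement $E$ acts on a set with open stabilizers and preserves an orbit of its kernel. Then the stabilizer in $E$ of a point of that orbit is a supplement.
\item \emph{Hilbert 90.} A representation of $\Gamma$ has a basis of invariant vectors. Applying this to stabilizers shows that finitely many lines permuted by $\Gamma$ have generators permuted by $\Gamma$.
\end{itemize}

\begin{lemm}\label{lem:minimal}
The kernel $H$ of a minimal supplement $E$ is nilpotent of order prime to $p$. It acts trivially on every one-dimensional representation of $E$.
\end{lemm}

\begin{proof}
By the Frattini argument, the normalizer in $E$ of a Sylow subgroup of $H$ is a supplement, and so equals $E$. Hence $H$ is nilpotent.

If $p>0$, write $H=H_p\times H'$, where $H_p$ is the Sylow $p$-subgroup. The group $\Gamma$ has $p$-cohomological dimension at most $1$, so every extension of $\Gamma$ by a finite $p$-group splits \cite[II.2.2, Proposition~3, and I.3.4, Proposition~16]{Serre}. A splitting of $E/H'\to\Gamma$ gives a supplement in $E$ with kernel $H'$. Thus $H_p=1$.

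Finally, let $Kv$ be a representation on which $H$ has image $\mu_n$, with $n$ prime to $p$. Then $Kv^{\otimes n}$ is a representation of $\Gamma$. After rescaling $v$, we may assume that $v^{\otimes n}$ is invariant. The $H$-orbit $\mu_nv$ is now $E$-stable. By minimality, $E$ fixes $v$.
\end{proof}

\begin{prop}\label{prop:flag}
Let $V'$ be a representation of a supplement $E$ on which every nonidentity element of $E\cap G$ of order prime to $p$ acts nontrivially. If $E$ preserves a complete flag in $V'$, then $S$ descends. The hypothesis on $V'$ always holds for $V'=V$.
\end{prop}

\begin{proof}
Choose a minimal supplement in $E$. By Lemma~\ref{lem:minimal}, its kernel has order prime to $p$ and acts unipotently on $V'$. It therefore acts trivially, and so is trivial.

For $d\geq3$, the action of $G$ on $V$ is faithful. For $d=2$, only the Geiser involution could act trivially. If $p\neq2$, it acts by $-1$ on the fiber of $-K_S$ at a ramification point, and this fiber is a quotient of $V$. For $d=1$, the anticanonical curves meet transversally at the base point $o$. Hence
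\[
V\simeq T_o^\vee S\otimes\det T_oS\simeq T_oS
\]
as $G$-modules. A finite group of order prime to $p$ acts faithfully on the tangent space at a fixed point.
\end{proof}

\subsection{The conic of a two-dimensional representation}
Let $V_2$ be a two-dimensional representation of a supplement $E$. We identify $B=\bP(V_2)$ with its dual, and write $\oG$ for the image of $E\cap G$ in $\Aut(B)$. The quotient $Q=B/E$ is a smooth conic over $k$. Its rational points are the $E$-stable $\oG$-orbits in $B(K)$.

\begin{lemm}\label{lem:conic}
If $Q(k)\neq\emptyset$, then some supplement contained in $E$ preserves a line in $V_2$. If $Q(k)=\emptyset$, then:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $p\neq2$;
\item every finite $E$-stable subset of $B(K)$ has even cardinality and consists of an even number of $\oG$-orbits;
\item $\oG$ is cyclic of order prime to $p$.
\end{enumerate}
\end{lemm}

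\begin{proof}
The first assertion is the Frattini argument. Assume $Q(k)=\emptyset$.

In characteristic $2$, a smooth conic has an equation $z^2=q(x,y)$, which has a nonzero solution over a perfect field. This proves (1).

Every closed point of $Q$ has even degree. In a finite $E$-stable set, the orbits of any given size define a $k$-rational divisor on $Q$, so their number is even. This proves (2).

If $p$ divides $|\oG|$, each Sylow $p$-subgroup has a unique fixed point on $B$. These points form one $E$-stable orbit, contrary to (2). So $B\to B/\oG$ is tame, and its ramification indices satisfy
\[
\sum_i(1-1/e_i)=2-2/|\oG|.
\]
There are at most three branch points, and their number is even. If $\oG\neq1$, there are therefore two, and $e_1=e_2=|\oG|$. Thus $\oG$ is cyclic.
\end{proof}

\begin{coro}\label{cor:filtration}
Suppose that a supplement preserves a filtration of $V$ whose graded pieces have dimension at most $2$. Then $S$ descends if $p=2$. It also descends if only one piece has dimension $2$ and the conic of that piece has a rational point.
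\end{coro}

\begin{proof}
Apply Lemma~\ref{lem:conic} successively to the two-dimensional pieces, and then apply Proposition~\ref{prop:flag}.
\end{proof}

\section{Del Pezzo surfaces of degree four}

\begin{prop}\label{prop:four}
Every smooth del Pezzo surface of degree $4$ descends.
\end{prop}

\begin{proof}
Write $S$ as the blow-up of $p_1,\ldots,p_5\in\bP^2$. Its sixteen lines are the exceptional curves $e_i$, the strict transforms $\ell_{ij}$ of the lines $p_ip_j$, and the strict transform $\ell$ of the conic through the five points. Take $p_1,p_2,p_3$ to be the coordinate points, $p_4=(1:1:1)$ and $p_5=(a:b:c)$. The transformation
\[
(x:y:z)\mapsto(a/x:b/y:c/z)
\]
lifts to an automorphism of $S$. It exchanges $e_4$ with $e_5$, $e_1$ with $\ell_{23}$, and $\ell_{45}$ with $\ell$. Varying the numbering shows that $G$ is transitive on the sixteen lines.

The stabilizer $E$ of $\ell$ is therefore a supplement. It permutes $e_1,\ldots,e_5$, which are the lines meeting $\ell$. Hence its kernel comes from $\PGL_3(K)$ and acts faithfully on the conic $\ell$. Put $V_2=\rH^0(\ell,-K_S|_\ell)$. The five points $\ell\cap e_i$ form an $E$-stable subset of $\ell=\bP(V_2)$ of odd cardinality. By Lemma~\ref{lem:conic}, a supplement in $E$ preserves a line in $V_2$, and Proposition~\ref{prop:flag} applies.
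\end{proof}

\section{Cubic surfaces}
\subsection{Automorphism groups and involutions}
We need the following part of the classification in \cite[Theorem~1.1, Table~1 and \S1.3]{DD}. Here $H_3(3)$ denotes the Heisenberg group over $\bF_3$.

\begin{prop}[Dolgachev--Duncan]\label{prop:DD}
Let $S$ be a smooth cubic surface other than the Fermat cubic. If $p\neq2$, then $G$ is one of
\[
1,\ C_2,\ C_4,\ C_8,\ C_2^2,\ S_3,\ S_3\times C_2,\ S_4,\ S_5,\ H_3(3)\rtimes C_n\quad(n=2,4,8),
\]
and $S_5$ does not occur for $p=5$. If $p=2$, then $G$ is one of
\[
1,\ C_2,\ C_2^4,\ S_3,\ C_2^3\rtimes S_4,\ H_3(3)\rtimes C_2.
\]
For $p\geq5$, the Fermat cubic has $648$ automorphisms.
\end{prop}

When $p\neq2$, an involution of $S$ is a \emph{reflection} if its eigenspaces on $V$ have dimensions $1$ and $3$. Equivalently, its determinant on $V$ is $-1$. We recall the classical normal forms.

\begin{lemm}\label{lem:involution}
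Let $p\neq2$, and let $r\in G$ be an involution.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $r$ is a reflection, then in suitable coordinates it changes the sign of $x_3$ and
\[
S:\quad x_0x_3^2+c(x_0,x_1,x_2)=0,
\]
where $c(0,x_1,x_2)$ has three distinct zeros.
\item Otherwise, in suitable coordinates,
\[
S:\quad x_0x_2^2+x_1x_3^2+c(x_0,x_1)=0.
\]
In particular, the sign changes of $x_2$ and $x_3$ generate a subgroup $C_2^2\subset G$.
\end{enumerate}
\end{lemm}

\begin{proof}
In case (1), the irreducible equation of $S$ is even in $x_3$. It involves $x_3$ because $S$ is not a cone, and this gives the stated form. A multiple zero $(a:b)$ of $c(0,x_1,x_2)$ would give a singular point $(0:a:b:x_3)$, with $x_3^2=-\partial_0c(0,a,b)$.

In case (2), after possibly interchanging the eigenspaces, the equation is
\[
c(x_0,x_1)+x_0q_0(x_2,x_3)+x_1q_1(x_2,x_3)=0.
\]
Smoothness implies that $q_0,q_1$ have no common zero. Since $p\neq2$, their pencil is spanned by two squares.
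\end{proof}

\subsection{Descent}
\begin{prop}\label{prop:three}
Every smooth cubic surface descends.
\end{prop}

\begin{proof}
The Fermat cubic comes from the prime field. We divide the other groups into three cases.

\emph{Case 1: $G$ is $1$, $S_3$, $S_4$ or $S_5$, or $p=2$ and $G$ is $C_2$, $C_2^4$ or $C_2^3\rtimes S_4$.}
There is a characteristic $p$-subgroup $N\subset G$, possibly trivial, such that $G/N$ is $1$, $S_3$, $S_4$ or $S_5$. For these groups, conjugation identifies $G/N$ with $\Aut(G/N)$. So the kernel of $\tG\to\Aut(G/N)$ is a supplement meeting $G$ in $N$. By Lemma~\ref{lem:minimal}, a minimal supplement inside it has trivial kernel.

\emph{Case 2: the Sylow $2$-subgroups of $G$ are cyclic and nontrivial.}
All involutions are conjugate, so the centralizer $E\subset\tG$ of an involution $r\in G$ is a supplement. If $p=2$, then $E$ preserves
\[
0\subset\operatorname{im}(r-1)\subset\ker(r-1)\subset V.
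\]
The graded pieces have dimensions $1,2,1$ or $2,0,2$, so Corollary~\ref{cor:filtration} applies.

If $p\neq2$, then $r$ is a reflection by Lemma~\ref{lem:involution}. In the coordinates of that lemma, $E$ preserves the fixed plane $x_3=0$ and the tangent plane $x_0=0$ at the center $(0:0:0:1)$. Thus it preserves
\[
0\subset Kx_3\subset Kx_3+Kx_0\subset V.
\]
On the projective line of the last quotient, it preserves the three zeros of $c(0,x_1,x_2)$. Now apply Lemma~\ref{lem:conic} and Corollary~\ref{cor:filtration}.

\emph{Case 3: $p\neq2$ and $G$ is $C_2^2$ or $S_3\times C_2$.}
Some involution has determinant $1$, so we can use the coordinates of Lemma~\ref{lem:involution}(2). The two sign changes generate a Sylow subgroup $P$, which is its own normalizer in $G$. Its normalizer $E$ in $\tG$ is therefore a supplement with kernel $P$.

The group $E$ permutes the two reflections in $P$, together with their fixed planes and the tangent planes at their centers. Hence it permutes the lines spanned by the rational functions
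\[
f=x_2/x_0,\qquad f'=x_3/x_1,
\]
on which $P$ acts by independent signs. By Hilbert 90, we may rescale $f,f'$ so that $\Gamma=E/P$ permutes their squares. Then $\{\pm f\pm f'\}$ is an $E$-stable free $P$-orbit. The stabilizer of $f+f'$ is a supplement with trivial kernel.
\end{proof}

\section{Del Pezzo surfaces of degrees one and two}
\subsection{Degree two}

\begin{prop}\label{prop:two-two}
If $d=2$ and $p=2$, then $S$ descends.
\end{prop}

\begin{proof}
The anticanonical model is $w^2+q(x,y,z)w+f(x,y,z)=0$, and $\tG$ preserves the line $Kq$. We have $q\neq0$, since otherwise $S\to\bP^2$ would be purely inseparable and $S$ would have Picard rank $1$. The polar form of $q$ is alternating. Either its radical is one-dimensional, or it vanishes and $q$ is the square of a linear form. In both cases $\tG$ preserves a nonzero proper subspace of the three-dimensional space $V$. Corollary~\ref{cor:filtration} applies.
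\end{proof}

Now let $p\neq2$. Write $S$ as $w^2=F(x,y,z)$, with smooth branch quartic $C=\{F=0\}$. The group $G$ is a central extension of $\Aut(C)\subset\PGL_3(K)$ by the Geiser involution. If $C$ has an involution $\nu$, we may take $\nu$ to be $z\mapsto-z$ and
\begin{equation}\label{eq:quartic}
F=z^4+f_2(x,y)z^2+f_4(x,y).
\end{equation}
Smoothness forces the term $z^4$ to occur and $f_4$ to have four distinct zeros. We put $V_2=Kx+Ky$.

\begin{lemm}\label{lem:centralizer}
In the situation of \eqref{eq:quartic}, let $E\subset\tG$ be the stabilizer of the decomposition $V=V_2\oplus Kz$. Suppose that $E$ preserves no line in $V_2$, and that $\nu$ generates its own centralizer in $\Aut(C)$. Then $\Aut(C)=\langle\nu\rangle$.
\end{lemm}

\begin{proof}
The center of a Sylow $2$-subgroup containing $\nu$ must be $\langle\nu\rangle$, so that subgroup is $\langle\nu\rangle$ itself. Hence $\Aut(C)=M\rtimes\langle\nu\rangle$ with $|M|$ odd. Conjugation by $\nu$ fixes no nonidentity element of $M$. It therefore inverts $M$, and $M$ is abelian. The group $M$ lifts uniquely to $G$, and its lift is normal in $\tG$.

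Let $h\in G$ lift $\nu$. It lies in $E$ and acts on $V_2$ and $Kz$ by opposite scalars. Thus $V_2$ and $Kz$ are the only nonzero proper $E$-stable subspaces.

The three characters of $M$ in a triangularization of $V$ form a multiset stable under inversion. Since $|M|$ is odd, one of them is trivial. Its generalized eigenspace contains a fixed vector, so $V^M\neq0$. If $M\neq1$, then $V^M$ is $V_2$ or $Kz$. On $V/V^M$, the element $h$ is scalar and inverts $M$, so $M$ acts trivially there.

A nonidentity element of $M$ is therefore unipotent, and fixes $F$. If $V^M=V_2$, it is a substitution $z\mapsto z+l(x,y)$ with $l\neq0$. Comparing coefficients of $z^3$ gives $4l=0$, a contradiction. If $V^M=Kz$, it is $x\mapsto x+z$ in a suitable basis of $V_2$. Comparing coefficients of $z$ gives $\partial_xf_4=0$, which is impossible because $f_4$ has distinct zeros.
\end{proof}

\begin{prop}\label{prop:two}
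If $d=2$, $p\neq2$ and $S$ does not descend, then $S$ has type {\rm(a)}.
\end{prop}

\begin{proof}
Let $E$ be a minimal supplement, with kernel $H\neq1$. By Lemma~\ref{lem:minimal}, $H$ is a nilpotent subgroup of $\SL(V)$, of order prime to $p$, which fixes $F$. A scalar $\lambda\in H$ satisfies $\lambda^3=\lambda^4=1$, so it is trivial. Thus the center of $H$ has two or three isotypic components in $V$, and $E$ permutes them. Note also that, in any coordinates, smoothness forces one of $x^4,x^3y,x^3z$ to occur in $F$.

\emph{Step 1: $E$ preserves a decomposition $V=V_2\oplus Kz$.}
Otherwise the components are three lines $Kx,Ky,Kz$, permuted transitively by $E$. Then $H$ is diagonal, and both $H$ and the set of monomials of $F$ are stable under cyclic permutation. After renaming, $F$ contains either $x^3y,y^3z,z^3x$ or $x^4,y^4,z^4$.

In the first case, $H=\{\diag(\zeta,\zeta^4,\zeta^2):\zeta^7=1\}$, which fixes no other quartic monomial. Rescaling gives $F=x^3y+y^3z+z^3x$, so $S$ descends.

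In the second case, the entries of $H$ lie in $\mu_4$. Cyclic symmetry gives $H=\mu_n^3\cap\SL(V)$ with $n=2$ or $4$. By Hilbert 90, rescale so that $E$ permutes $x^n,y^n,z^n$. Then $E$ preserves the set of lines
\[
K(\alpha x+\beta y+\gamma z),\qquad\alpha,\beta,\gamma\in\mu_n.
\]
As $n$ is prime to $3$, the group $H$ acts simply transitively on this set. So $S$ descends by the Frattini argument. Both cases contradict our assumption.

\emph{Step 2: $F$ has the form \eqref{eq:quartic}.}
By Lemma~\ref{lem:minimal}, $H$ fixes $z$. Choose $h\in H$ of prime order, and write $h=\diag(\zeta,\zeta^{-1},1)$. It fixes one of $x^4,x^3y,x^3z$, so its order is $2$ or $3$.

Now enlarge $E$ to the full stabilizer of the decomposition. By Corollary~\ref{cor:filtration}, the conic $\bP(V_2)/E$ has no rational point. In particular, the group $\oG$ of Lemma~\ref{lem:conic} is cyclic. If $h$ had order $3$, rescaling would give
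\[
F=az^4+bxyz^2+cx^2y^2+(x^3+y^3)z.
\]
Then $h$ and the exchange of $x,y$ would generate $S_3\subset\oG$. Hence $h$ has order $2$ and induces the involution $\nu$ of \eqref{eq:quartic}.

\emph{Step 3: the centralizer of $\nu$.}
We have $f_2\neq0$, since otherwise $\oG$ would contain the Klein four-group permuting the zeros of $f_4$. The zero set of $f_2$ is $E$-stable. By Lemma~\ref{lem:conic}(2), it consists of two points, each fixed by $\oG$. Choose coordinates with $f_2=xy$. Every element of the centralizer of $\nu$ is then represented by $\diag(\lambda,\lambda^{-1},1)$.

If $\lambda^2\neq1$ for such an element, then $f_4=ax^4+bx^2y^2+cy^4$, with $ac\neq0$. The substitution $(x,y)\mapsto(\rho y,\rho^{-1}x)$, where $\rho^4=c/a$, preserves $F$ and exchanges the zeros of $f_2$. This is impossible. So $\nu$ generates its own centralizer. Since $\bP(V_2)/E$ has no rational point, Lemma~\ref{lem:centralizer} gives $\Aut(C)=\langle\nu\rangle$. Thus $G\simeq C_2^2$, generated by the sign changes of $z$ and $w$.
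\end{proof}

\subsection{Degree one}\label{sec:one}
For $p\neq2$, the anticanonical model is
\begin{equation}\label{eq:one}
S:\quad w^2=z^3+F_2(x,y)z^2+F_4(x,y)z+F_6(x,y)\subset\bP(1,1,2,3).
\end{equation}
Smoothness implies $F_6\neq0$, as otherwise a point with $z=w=F_4=0$ would be singular. Up to weighted scaling, each element of $\tG$ acts semilinearly on $x,y$ and by
\[
z\mapsto z+q(x,y),\qquad w\mapsto w.
\]
This normalized lift is unique and fixes the equation. We use it to let $\tG$ act on $K[x,y,z,w]$. If $p\neq3$, we take $F_2=0$, and then $q$ always vanishes.

Let $N\subset G$ be the subgroup fixing $x,y$. Substitution in \eqref{eq:one} shows that $N=1$, except when
\begin{equation}\label{eq:wild}
p=3,\qquad F_2=0,\qquad F_4=-q^2\neq0.
\end{equation}
In that case $N\simeq C_3$ is generated by $z\mapsto z+q$.

\begin{prop}\label{prop:one}
If $d=1$ and $S$ does not descend, then $S$ has type {\rm(b)}, {\rm(c)} or {\rm(d)}.
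\end{prop}

\begin{proof}
By Corollary~\ref{cor:filtration}, the conic $Q_S=\bP(V)/\tG$ has no rational point. By Lemma~\ref{lem:conic}, $p\neq2$ and the image $\oG$ of $G$ in $\PGL(V)$ is cyclic of some order $n$ prime to $p$.

The group $G/N\subset\GL_2(K)$ is an extension of $\oG$ by scalars. It is therefore abelian of order prime to $p$, and we may assume that it is diagonal. By Schur--Zassenhaus, $G=N\rtimes A$. Replacing $z$ by its average over $A$, we may assume that $A$ fixes $z$, and hence each $F_{2i}$.

Let $G_0$ be the kernel of $G\to\oG$. Since $F_6\neq0$, the scalars in $A$ are sixth roots of unity. Thus $G_0\simeq C_6$ if $p\neq3$ and $F_4=0$, or if \eqref{eq:wild} holds. Otherwise $G_0\simeq C_2$. If $n=1$, we obtain type (b) or (d).

Suppose that $n>1$. The fixed points of $\oG$ are the two zeros of $xy$. They form a $\tG$-stable set, and some element of $\tG$ exchanges them by Lemma~\ref{lem:conic}(2). We claim that
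\begin{equation}\label{eq:divides}
n\mid j\quad\text{whenever }x^{i+j}y^{i-j}\text{ occurs in }F_{2i}.
\end{equation}
Let $j\neq0$. The monomial is $G$-invariant. Since $G$ is normal in $\tG$, so is $x^{i-j}y^{i+j}$. Their span is a representation of $\Gamma$, and a nonzero invariant vector involves both monomials. Its zeros outside $xy=0$ form a $\tG$-stable set $\{(x/y)^{2j}=c\}$. The cardinality of this set divides $2j$, and $\oG$ acts freely on it with an even number of orbits. Hence $2n\mid2j$, proving \eqref{eq:divides}.

Some monomial has $j\neq0$, because $G$ is finite. As $|j|\leq3$, we get $n=2$ or $3$. Moreover, \eqref{eq:divides} shows that $G$ contains $\diag(\zeta,\zeta^{-1})$ for $\zeta$ of order $2n$. If $n=2$ and $G_0\simeq C_2$, this element generates $G$, and we obtain type (c).

In the remaining cases, we claim that
\[
F_2=0,\qquad F_4=ax^2y^2,\qquad F_6=bx^{3+n}y^{3-n}+cx^3y^3+b'x^{3-n}y^{3+n}.
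\]
For $p\neq3$, this follows from \eqref{eq:divides} and the description of $G_0$. For $p=3$, we have $n=2$ and \eqref{eq:wild} holds. The zero set of $q$ is $\tG$-stable because $N$ is normal. By Lemma~\ref{lem:conic}(2), it consists of two fixed points of $\oG$. So $q\in Kxy$, which proves the claim.

Smoothness at $(1:0:0:0)$ and $(0:1:0:0)$ gives $bb'\neq0$. But then $(x,y)\mapsto(\rho y,\rho^{-1}x)$, with $\rho^{2n}=b'/b$, is an element of $G$ exchanging the fixed points of $\oG$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, parts {\rm(1)} and {\rm(2)}]
Part (1) follows from Propositions~\ref{prop:five}, \ref{prop:four}, \ref{prop:three}, \ref{prop:two-two}, \ref{prop:two} and~\ref{prop:one}.

For type (a), the whole group $\tG$ preserves $V=V_2\oplus Kz$. For the other types, put $V_2=V$. In each case $Q_S=\bP(V_2)/\tG$. If $Q_S(k)\neq\emptyset$, then $S$ descends by Corollary~\ref{cor:filtration}. Conversely, a supplement with trivial kernel fixes a point of $\bP(V_2)$ by Hilbert 90. The $G$-orbit of this point is a rational point of $Q_S$.
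\end{proof}

\subsection{Realizing every obstruction}
Let $k$ now be any field with $p\neq2$. To each type we attach an affine space $\cA$ of equations:
\begin{enumerate}[label={\rm(\alph*)}]
\item the equations $w^2=F$ with $F$ as in \eqref{eq:quartic};
\item all equations \eqref{eq:one};
\item the equations \eqref{eq:one} invariant under $(x,y)\mapsto(ix,-iy)$, where $i^2=-1$;
\item the equations $w^2=z^3+F_6$ if $p\neq3$, and $w^2=z^3-x^2y^2z+F_6$ if $p=3$.
\end{enumerate}

\begin{lemm}\label{lem:general}
A general member of $\cA$ is smooth. In case {\rm(a)}, the involution $\nu$ generates its own centralizer in $\Aut(C)$. In cases {\rm(b)--(d)}, the surface has the corresponding type.
\end{lemm}

\begin{proof}
In case (a), the quartic is smooth when $f_2=0$ and $f_4$ has distinct zeros, hence in general. The stabilizer of four points in $\PGL_2$ is finite. So, for general $f_2$, only the identity preserves the zero sets of both $f_2$ and $f_4$. An element centralizing $\nu$ is then $\diag(\lambda,\lambda,1)$ with $\lambda^2=1$.

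In the other cases, every smooth member admits the required group. The order of $\Aut(S)$ is upper semicontinuous, since fixed loci of elements of $W$ are closed in $U$. It therefore suffices to find one smooth member with no further automorphisms.

Suppose $p\neq3$, and take $F_2=0$. Six general points of $\bP^1$ have trivial stabilizer. A sextic $F_6$ vanishing at them gives type (d) for $F_4=0$, and type (b) for general $F_4$. For (c), take
\[
F_4=\alpha x^4,\qquad F_6=x^5y+\beta x^3y^3+xy^5,
\]
with $\alpha,\beta$ general. An automorphism has the form $(x,y)\mapsto(\lambda x,\mu y+\rho x)$, with $\lambda^4=1$. The coefficients of $x^2y^4$ and $x^4y^2$ give $5\rho=0$ and then $3\beta\rho=0$. Hence $\rho=0$ and $\mu=\lambda^{-1}$.

Suppose $p=3$. The surface
\[
w^2=z^3+\alpha xyz^2+x^4z+xy^5+\beta y^6
\]
is smooth for $\alpha=\beta=0$, hence on a neighborhood of that point. If $\alpha\neq0$, an automorphism fixes $xy$ and sends $x^4$ to $x^4-2\alpha xyq$. It is therefore $\diag(\lambda,\lambda^{-1})$, with $\lambda^4=1$ and $q=0$. We get type (c) for $\beta=0$ and type (b) for $\beta\neq0$.

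For (d) with $p=3$, take $F_6=x^5y+x^4y^2+xy^5$, which gives a smooth surface. An automorphism $g$ fixes $x^2y^2$, so it is monomial in $x,y$, and
\[
gF_6+q^3-x^2y^2q=F_6.
\]
The coefficients of $x^6$ and $y^6$ give $q\in Kxy$. Then $g$ fixes $x^5y$ and $x^4y^2$, so it is scalar on $x,y$. Thus $G=N\times\{\pm1\}\simeq C_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, part {\rm(3)}]
Write $Q$ as $X^2-aY^2=bZ^2$. As $Q(k)=\emptyset$, the field $k$ is infinite and $a$ is not a square. Put $n=2$ for type (c), and $n=1$ otherwise. Choose $c\in k^s$ with $(-c^2)^n=b$, and consider the substitutions
\[
T=\{\diag(\zeta,\zeta^{-1}):\zeta^{2n}=1\},\qquad
\theta:(x,y)\mapsto(cy,-c^{-1}x),
\]
all fixing $z,w$. Let $\Gamma$ act on the coefficients of $k^s[x,y,z,w]$. Then $\theta$ normalizes $T$, $\theta^2\in T$, and $\sigma\theta\sigma^{-1}\in T\theta$ for $\sigma\in\Gamma$. Consequently
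\[
E=\bigcup_{\sigma\sqrt a=\sqrt a}T\sigma\ \cup\bigcup_{\sigma\sqrt a=-\sqrt a}T\theta\sigma
\]
is a group, and is an extension of $\Gamma$ by $T$.

The quotient $\bP^1/T$ has coordinate $t=(x/y)^n$, and $\theta(t)=b/t$. The functions $(t+b/t)/2$ and $(t-b/t)/(2\sqrt a)$ are $E$-invariant and identify $\bP^1_{k^s}/E$ with $Q$.

The group $E$ preserves $\cA(k^s)$, and $T$ acts trivially on it. We thus have a semilinear action of $\Gamma$ on the vector space of free coefficients. By Hilbert 90, its fixed points form a $k$-structure, and so are Zariski dense. Choose a fixed equation which is general in the sense of Lemma~\ref{lem:general}. The resulting surface $S$ is defined over $k^s$ and isomorphic to all its conjugates, so $k_S=k$. Moreover, $E$ is a supplement.

In case (a), $E$ preserves no line in $V_2$, since $Q$ has no point over the perfect closure of $k$. Lemma~\ref{lem:centralizer} shows that $S$ has type (a). In all four cases, $G$ and $T$ have the same image in $\Aut(B_S)$. Therefore $Q_S\simeq\bP^1_{k^s}/E\simeq Q$.
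\end{proof}

\section{Rational points of the coarse moduli space}
In this section $k$ is arbitrary. Let $m\in M_d(k)$, and let $S$ be the corresponding surface over $K$, with marking $u$. All conjugates of $S$ are isomorphic, so $k_S/k$ is purely inseparable. The point $m$ lifts to $\cM_d(k)$ exactly when $S$ has a model over $k$.

\subsection{Pairs outside \texorpdfstring{$\Sigma$}{Sigma}}
\begin{lemm}\label{lem:wild}
Suppose that $p>0$, $(d,p)\notin\Sigma$, and $S$ has an automorphism $g$ of order $p$. Then $(d,p)=(4,5)$ and $S$ has a model over $\bF_5$.
\end{lemm}

\begin{proof}
Let $d=4$ and $p\geq3$. Then $g$ preserves one of the sixteen lines. By the proof of Proposition~\ref{prop:four}, it acts on that line as a nontrivial translation preserving five points. Hence $5\equiv0$ or $1\pmod p$. So $p=5$, and the points are $\bF_5$ in a suitable coordinate. The surface is the blow-up of their Veronese images in $\bP^2$.

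The case $d=3$, $p\geq5$ is excluded by Proposition~\ref{prop:DD}.

Let $d=2$ and $p\geq5$. The branch quartic $C$ is an Artin--Schreier cover of $C/\langle g\rangle$. If this quotient has genus $\gamma$ and the reduced pole orders are $m_i\geq1$, Riemann--Hurwitz gives
\[
4=p(2\gamma-2)+(p-1)\sum_i(m_i+1).
\]
The only solution is $p=7$, $\gamma=0$, with one pole of order $2$. Then $C$ has an equation $v^7-v=f(s)$ with $f$ quadratic. This makes $C$ hyperelliptic, which is impossible.

Let $d=1$ and $p\geq7$, with $F_2=0$. Then $g$ is a nontrivial translation of $|-K_S|$, whose nontrivial orbits have more than six points. So $F_4$ and $F_6$ are scalar multiples of powers of the same linear form, and $S$ is singular.
\end{proof}

\begin{prop}\label{prop:residue}
If $k$ is perfect or $(d,p)\notin\Sigma$, then $k_S=k$ for every $m\in M_d(k)$.
\end{prop}

\begin{proof}
This is clear if $k$ is perfect or $S$ comes from the prime field. By Lemma~\ref{lem:wild}, we may assume that $|G|$ is prime to $p$. This case is standard (compare \cite[Proposition~3.17]{BV}), and we include the argument.

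Let $\Spec R\subset U$ be a $W$-stable affine neighborhood of $u$. Since $m$ is rational, the image of $R^W$ in $k(u)$ is $k$. Given $\beta\in k(u)$, choose $f\in R$ with value $\beta$ at the closed point underlying $u$ and value $0$ at the other closed points of its orbit. The value of $\sum_{w\in W}wf$ at $u$ is $|G|\operatorname{Tr}_{k(u)/k_S}(\beta)$. The trace is surjective, so $k_S=k$.
\end{proof}

\subsection{Pairs in \texorpdfstring{$\Sigma$}{Sigma}}
\begin{lemm}\label{lem:families}
For each $(d,p)\in\Sigma$, there is a smooth del Pezzo surface $S_t$ of degree $d$ over $\bF_p(t)$ such that the first-order deformation $S_{t+\varepsilon}$ is nontrivial, but defines the zero tangent vector on $M_d$.
\end{lemm}

\begin{proof}
First-order deformations form the tangent space of $U$, which maps linearly to that of $M_d$. Two deformations related by an automorphism of the special fiber have the same image.

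For $(4,2)$, blow up the Veronese images of $\infty,0,1,t,t+1$. The deformation is nontrivial because a cross-ratio varies. It is the sum of the two deformations which move only the fourth and only the fifth point by $\varepsilon$. These are exchanged by $s\mapsto s+1$. Their images are equal, so the sum of the images is zero.

For the other pairs, let $S_t$ be the hypersurface $F+tP=0$ in $\bP^3$, $\bP(1,1,1,2)$ or $\bP(1,1,2,3)$, with coordinates $x,y,z,w$. The following tables give $F$, the ideal $J$ of its partial derivatives, a substitution $g$, and forms $P,P'$. Here $\omega^2+\omega+1=0$.
\begin{center}
\small
\begin{tabular}{cll}
\toprule
$(d,p)$&$F$&generators of $J$\\
\midrule
$(3,2)$&$x^3+y^3+z^3+w^3$&$x^2,\ y^2,\ z^2,\ w^2$\\
$(3,3)$&$w^3-x^2w+xy^2+yz^2$&$x^2,\ xw+y^2,\ z^2-xy,\ yz$\\
$(2,2)$&$w^2+(xy+z^2)w+(x^3+y^3)z$&$xy+z^2,\ yw+x^2z,\ xw+y^2z,\ x^3+y^3$\\
$(2,3)$&$w^2+x^4+y^4+z^4$&$w,\ x^3,\ y^3,\ z^3$\\
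$(1,2)$&$w^2+y^3w+z^3+x^5y$&$y^3,\ z^2,\ x^4y,\ x^5+y^2w$\\
$(1,3)$&$w^2+z^3-y^4z+x^5y$&$w,\ y^4,\ x^4y,\ x^5-y^3z$\\
$(1,5)$&$w^2+z^3+x^5y-xy^5$&$w,\ z^2,\ x^5,\ y^5$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{clll}
\toprule
$(d,p)$&$g$&$P$&$P'$\\
\midrule
$(3,2)$&$x\leftrightarrow y$&$(x+y)zw$&$xzw$\\
$(3,3)$&$w\mapsto w+x$&$y^3$&$yw^2$\\
$(2,2)$&$x\leftrightarrow y$&$x^4+y^4$&$x^4$\\
$(2,3)$&$x\mapsto y\mapsto z\mapsto x$&$x^2y^2+y^2z^2+z^2x^2$&$(g-1)(x^2y^2)$\\
$(1,2)$&$z\mapsto z+y^2,\ w\mapsto w+yz+\omega y^3$&$x^6$&$xzw$\\
$(1,3)$&$z\mapsto z+y^2$&$x^3y^3$&$x^3yz$\\
$(1,5)$&$x\mapsto x+y$&$y^4z$&$xy^3z$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $F$ and $J$ have no common zero other than the origin, and $F=0$ avoids the singular points of the ambient space. Thus $S_0$, and hence $S_t$, is a smooth del Pezzo surface. Direct substitution shows that $g$ fixes $F$ and $P$.

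An isomorphism of deformations induces one of anticanonical rings. So adding $\varepsilon R$ to the equation gives the trivial deformation exactly when $R$ lies in the ideal generated by the equation and its partial derivatives.

Outside the rows $(3,3)$ and $(1,2)$, we have $P=(g-1)P'$. In those two rows, respectively,
\begin{align*}
P-(g-1)P'&=y(xw+y^2)-x^2y,\\
P-(g-1)P'&\equiv x(x^5+y^2w)\pmod{y^3,z^2}.
\end{align*}
These differences lie in $J$. In both rows $P$ is a $p$th power, so $J$ is also the ideal of partial derivatives of $F+tP$. In all cases, the class of $S_{t+\varepsilon}$ is therefore the difference of the classes defined by $gP'$ and $P'$. Its image on $M_d$ is zero.

Nonvanishing of the differential of the classifying map to $\cM_d$ is an open condition on $t$. It remains to check it at $t=0$, that is, to show $P\notin J+(F)$.
\begin{itemize}
\item For $(3,2)$, $(2,3)$, $(1,3)$ and $(1,5)$, no monomial of $P$ is divisible by a monomial of $F$ or of a listed generator of $J$.
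\item For $(2,2)$, the ideal $J$ vanishes and $F=1$ at both $(1,1,1,1)$ and $(\omega,\omega^2,1,1)$. The values of $P$ are $0$ and $1$.
\item For $(3,3)$ and $(1,2)$, use the functionals
\[
[y^3]-[xyw]-[z^2w]\qquad\text{and}\qquad[x^6]+[xy^2w],
\]
where brackets denote coefficients. Each vanishes on the part of $J+(F)$ of degree $\deg F$, and takes the value $1$ on $P$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:inseparable}
If $k$ is imperfect and $(d,p)\in\Sigma$, then $\cM_d(k)\to M_d(k)$ is not surjective.
\end{prop}

\begin{proof}
Choose $t\in K\setminus k$ with $t^p\in k$. It is transcendental over $\bF_p$. Let $S_t$ be the surface of Lemma~\ref{lem:families}. The formation of $U/W$ commutes with extension of the ground field, so we may use affine coordinates on $M_d$ defined over $\bF_p$. The coordinates of the moduli point of $S_t$ lie in $\bF_p(t)$ and have zero derivative. They therefore lie in $\bF_p(t^p)\subset k$, and give a point $m\in M_d(k)$.

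Let $\partial$ be the $k$-derivation of $k(t)$ with $\partial t=1$. It extends uniquely to the separable closure of $k(t)$, and this extension kills $k^s$. A marking $u$ of $S_t$ is defined over that separable closure. The tangent vector $\partial u$ is the class of $S_{t+\varepsilon}$, which is nonzero. Hence $u\notin U(k^s)$. All markings of a surface over $k$ are defined over $k^s$, so $S_t$ has no model over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (i) and (ii), and let $S$ correspond to a point of $M_d(k)$. Proposition~\ref{prop:residue} gives $k_S=k$, and Theorem~\ref{thm:A}(1),(2) gives a model over $k$.

If (ii) fails, surjectivity fails by Proposition~\ref{prop:inseparable}. If (i) fails and $p\neq2$, Theorem~\ref{thm:A}(2),(3) gives a surface of degree $d$ with $k_S=k$ and no model over $k$. Its moduli point is rational and does not lift. Finally, if (i) fails and $p=2$, then $k$ is imperfect by the proof of Lemma~\ref{lem:conic}(1), so (ii) fails as well.
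\end{proof}

\end{document}
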